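\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm, bottom=25mm, left=28mm, right=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\eps{\varepsilon}
\def\cG{\mathcal{G}}
\def\cC{\mathcal{C}}
\def\ex{\mathrm{ex}}
\DeclareMathOperator{\tr}{tr}

\title{The Erd\H os--Simonovits conjecture on graphs with minimum degree $3$ fails for expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H os and Simonovits conjectured that a graph with Tur\'an number $O(n^{3/2})$ must be $2$-degenerate. Janzer refuted this using $3$-regular graphs shaped like long tubes. We show that the conjecture fails even for expanders: for every small $\eps>0$, there are infinitely many $3$-regular graphs $H$ with edge expansion $\Omega(\eps)$ and $\ex(n,H)=O(n^{4/3+\eps})$. The exponent $4/3$ is best possible. The main tool is a theorem on subdivisions which avoid prescribed conflicts. It also shows that every bipartite graph obtained from a multigraph by replacing the edges with paths of length $k\geq 2$ has rainbow Tur\'an number $O(n^{1+1/k})$, which is again best possible.
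\end{abstract}

\section{Introduction}

We write $\ex(n,H)$ for the largest number of edges in a graph on $n$ vertices with no subgraph isomorphic to $H$. A central problem of extremal graph theory is to understand which features of a bipartite graph $H$ govern the growth of this function. Erd\H os and Simonovits proposed that the exponent $3/2$ is governed by degrees alone. Recall that a graph is \emph{$2$-degenerate} if it has no subgraph of minimum degree at least $3$.

\begin{conjecture}[Erd\H os--Simonovits, see \cite{Erd81}]\label{conj:ES}
A bipartite graph $H$ satisfies $\ex(n,H)=O(n^{3/2})$ exactly when it is $2$-degenerate.
\end{conjecture}

The conjecture was refuted by Janzer.

\begin{theorem}[Janzer \cite{Jan}]\label{thm:janzer}
For each $\eps>0$, some $3$-regular graph $H$ has $\ex(n,H)=O(n^{4/3+\eps})$.
\end{theorem}

By the deletion method, $4/3$ cannot be replaced by a smaller number. Related bounds for tilings of the plane, the cylinder and the torus were proved by Gao, Janzer, Liu and Xu \cite{GJLX}. Hunter, B.~Janzer, O.~Janzer and Sudakov \cite{HJJS} obtained the corresponding result for finite families of graphs with larger odd minimum degree.

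The graphs behind Theorem \ref{thm:janzer} have a very particular shape. Each is a long tube closed up into a ring, and it can be cut into two equal pieces by deleting $O(|V(H)|^{1/2})$ edges. One might therefore hope that the prediction of Erd\H os and Simonovits survives for $3$-regular graphs without sparse cuts. The \emph{edge expansion} $h(H)$ is the minimum of $e(S,V(H)\setminus S)/|S|$ over all sets $S\subset V(H)$ with $0<|S|\leq |V(H)|/2$. Our main result shows that expansion does not rescue the conjecture.

\begin{theorem}\label{thm:expanders}
There is an absolute constant $c>0$ such that, for every $0<\eps<1/6$, there are infinitely many $3$-regular bipartite graphs $H$ with
$$h(H)\geq c\eps\qquad\text{and}\qquad \ex(n,H)=O(n^{4/3+\eps}).$$
\end{theorem}

In fact, the large-scale shape of a counterexample can be prescribed arbitrarily. For a multigraph $F$ (always without loops), let $F^{(k)}$ be the graph obtained by replacing the edges of $F$ with internally disjoint paths of length $k$.

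\begin{definition}\label{def:H}
Let $F$ be a connected $3$-regular graph and let $\ell\geq 2$. Let $U$ and $W$ be the two parts of the bipartite graph $F^{(2\ell)}$, where $V(F)\subset U$. The graph $H(F,\ell)$ has vertex set
$$(U\times\{1,2,5,6\})\cup(W\times\{3,4,7,8\}),$$
with second coordinates taken modulo $8$. Two vertices $(p,i)$ and $(p',i+1)$ are joined if $pp'$ is an edge of $F^{(2\ell)}$, or if $p=p'\notin V(F)$. There are no other edges.
\end{definition}

We say that $(p,i)$ lies \emph{over} $p$. This vertex has exactly one neighbour over each neighbour of $p$, and it has one more neighbour, over $p$ itself, if $p\notin V(F)$. Thus $H(F,\ell)$ is $3$-regular. The parity of $i$ gives a bipartition.

\begin{theorem}\label{thm:main}
For every connected $3$-regular graph $F$ and every $\ell\geq 2$,
$$\ex(n,H(F,\ell))=O(n^{4/3+5/\ell}).$$
\end{theorem}

The point is that the exponent does not depend on $F$. We will deduce Theorem \ref{thm:expanders} by fixing $\ell$ and letting $F$ run through a family of expanders.

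Our method has a second application. The \emph{rainbow Tur\'an number} $\ex^*(n,H)$ is the largest number of edges in a properly edge-coloured graph on $n$ vertices in which every copy of $H$ repeats a colour. Keevash, Mubayi, Sudakov and Verstra\"ete \cite{KMSV} showed that $\ex^*(n,C_{2k})=\Omega(n^{1+1/k})$, and Janzer \cite{JanRainbow} proved the matching upper bound, also for theta graphs. For subdivisions of cliques, Jiang, Methuku and Yepremyan \cite{JMY} obtained the exponent $1+O(1/k)$ when the paths may have any length up to $k$, and Tomon \cite{Tomon} obtained $1+O((\log k)/k)$ for paths of a prescribed length. We prove the optimal general bound.

\begin{theorem}\label{thm:rainbow}
Let $k\geq 2$ and let $F$ be a multigraph, which is required to be bipartite if $k$ is odd. Then $\ex^*(n,F^{(k)})=O(n^{1+1/k})$.
\end{theorem}

This is tight whenever $F$ has two parallel edges, because $F^{(k)}$ then contains $C_{2k}$. Without colours and for even $k$, the bound is a theorem of Janzer \cite{JanLonger} which confirmed a conjecture of Conlon and Lee \cite{CL}. Our argument gives a short new proof of that theorem.

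\subsection{Overview of the proof}

As in \cite{Jan}, we use an auxiliary graph $\cG$ whose vertices are matchings in the host graph $G$, and whose edges are cycles of $G$ passing through two such matchings. A copy of $F^{(2\ell)}$ in $\cG$ yields a copy of $H(F,\ell)$ in $G$, as long as the matchings involved are pairwise disjoint. There are two new steps.

The first is to find a whole subdivision without conflicts, rather than a cycle. By a lemma of Janzer, a random closed walk of length $2k$ is unlikely to contain a conflict. So a typical pair of opposite vertices on this walk is joined by many suitable paths of length $k$, and we need a large set in which \emph{all} pairs have this property. Choose one such pair, join it by many independent random walks, and take their midpoints. Any two of the midpoints are again opposite vertices on a random closed walk, so they have exactly the same distribution as the original pair. Hence nothing is lost in the exponent, however large $F$ is.

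The second step is to construct $\cG$ from cycles of length $8$, whereas \cite{Jan} uses cycles of length about $8/\eps$. This is what makes the expansion in Theorem \ref{thm:expanders} linear in $\eps$. The difficulty is that almost all $8$-cycles may contain a pair of vertices with unusually large codegree. We use H\"older's inequality to find many closed walks in which roughly the largest codegree occurs four times. If pairs with this codegree are rare, their rarity compensates for the size of the codegree. Otherwise, following \cite{Jan}, we place every other vertex of the cycle in a single neighbourhood. Rarity is measured by an operator norm.

\section{The proofs}

\textbf{Notation and terminology.} We write $d(x)$ for the degree of $x$ and $d(x,z)$ for the number of common neighbours of $x$ and $z$, so that $d(x,x)=d(x)$. The minimum and maximum degrees of $G$ are $\delta(G)$ and $\Delta(G)$. A \emph{closed $t$-walk} is a sequence $(x_i)_{i\in\mathbb{Z}_t}$ of vertices in which consecutive terms are adjacent. For a real symmetric matrix $M$, we write $\|M\|$ for the largest absolute value of an eigenvalue. The all-ones vector is $\mathbf{1}$.

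\subsection{Preliminaries}

We quote two results.

\begin{lemma}[Erd\H os--Simonovits \cite{ES70}]\label{lem:regular}
For every $0<a<1$ there is a constant $K$ such that the following holds for every $m_0$ and all sufficiently large $n$. Every $n$-vertex graph with at least $n^{1+a}$ edges has a subgraph $G'$ with $m\geq m_0$ vertices, at least $\frac25m^{1+a}$ edges and $\Delta(G')\leq K\delta(G')$.
\end{lemma}

\begin{lemma}[see Bollob\'as \cite{Bol}]\label{lem:exist}
There is a constant $h_0>0$ such that infinitely many $3$-regular graphs $F$ satisfy $h(F)\geq h_0$.
\end{lemma}

Next, we check that our construction preserves expansion.

\begin{lemma}\label{lem:expansion}
For every connected $3$-regular graph $F$ and every $\ell\geq2$, we have $h(H(F,\ell))\geq h(F)/(288\ell)$.
\end{lemma}

\begin{proof}
Let $H=H(F,\ell)$. For $u\in V(F)$, let $Q_u$ consist of the vertices over $u$ and the vertices over the interiors of the three subdivided edges at $u$. Then $|Q_u|\leq 24\ell$. The vertices over two consecutive interior vertices of a subdivided edge span an $8$-cycle, and each vertex over $u$ has a neighbour over each of the three subdivided edges. Hence $H[Q_u]$ is connected. Every vertex of $H$ belongs to one or two of the sets $Q_u$, and $Q_u\cap Q_{u'}\neq\emptyset$ if $uu'\in E(F)$.

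Let $0<|S|\leq|V(H)|/2$, and let $b$ be the number of edges leaving $S$. Put
$$X=\{u:Q_u\subset S\},\qquad Y=\{u:Q_u\cap S=\emptyset\},\qquad Z=V(F)\setminus(X\cup Y).$$
For each $u\in Z$, the graph $H[Q_u]$ contains an edge leaving $S$, so $|Z|\leq 2b$. There are no edges of $F$ between $X$ and $Y$, so $h(F)\min(|X|,|Y|)\leq 3|Z|$. The sets $Q_u$ with $u\in X\cup Z$ cover $S$, and those with $u\in Y\cup Z$ cover its complement. Since $h(F)\leq3$, we get
$$|S|\leq 24\ell\big(\min(|X|,|Y|)+|Z|\big)\leq \frac{144\ell|Z|}{h(F)}\leq\frac{288\ell b}{h(F)}.\qedhere$$
\end{proof}

\subsection{The key definitions and deducing the main results}

\begin{definition}
A \emph{$w$-labelling} of a graph $\cG$ assigns to every vertex $x$ and every edge $xy$ a set $L(x)$ or $L(xy)$ of at most $w$ labels, in such a way that $L(x)\neq\emptyset$ and $L(x)\cap L(xy)=\emptyset$. It is \emph{$\alpha$-spread} if, for every vertex $x$ and every label $u$, at most $\alpha d(x)$ neighbours $y$ of $x$ satisfy $u\in L(y)\cup L(xy)$.

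A homomorphism from a graph $B$ to $\cG$ is \emph{clean} if the label sets which it gives to the vertices and edges of $B$ are pairwise disjoint.
\end{definition}

A clean homomorphism is injective, because vertex label sets are non-empty. We regard walks and closed walks as homomorphisms from paths and cycles.

\begin{lemma}\label{lem:subdivision}
Let $w\geq1$ and $k\geq2$, and let $F$ be a multigraph which is bipartite if $k$ is odd. There is $c=c(F,k,w)>0$ with the following property. If $\cG$ has at most $N$ vertices, at least one edge, and an $\alpha$-spread $w$-labelling with $\alpha N^{1/k}\leq c$, then there is a clean homomorphism from $F^{(k)}$ to $\cG$.
\end{lemma}

We prove Lemma \ref{lem:subdivision} in Subsection \ref{sec:subdivision}. It gives the rainbow result at once.

\begin{proof}[Proof of Theorem \ref{thm:rainbow}]
A properly edge-coloured $n$-vertex graph with at least $Cn^{1+1/k}$ edges has a subgraph of minimum degree at least $Cn^{1/k}$. In this subgraph, label each vertex by itself and each edge by its colour, treating colours and vertices as distinct labels. This $1$-labelling is $C^{-1}n^{-1/k}$-spread. If $C\geq 1/c(F,k,1)$, then Lemma \ref{lem:subdivision} gives a rainbow copy of $F^{(k)}$.
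\end{proof}

For Theorem \ref{thm:main}, we need a set of closed $8$-walks in which, once two consecutive vertices are hidden, neither of them can be guessed from the other six. If $i,i'\in\mathbb{Z}_8$ and $i'=i\pm1$, then the \emph{$\{i,i'\}$-frame} of a closed $8$-walk is its restriction to $\mathbb{Z}_8\setminus\{i,i'\}$.

\begin{definition}
A non-empty set $\cC$ of closed $8$-walks in $G$ is \emph{$\gamma$-unpredictable} if the following holds for every $i\in\mathbb{Z}_8$, every $i'\in\{i-1,i+1\}$ and every function $\varphi$ from $\{i,i'\}$-frames to $V(G)$. There are at most $\gamma|\cC|$ walks $x\in\cC$ for which $x_i$ equals the value of $\varphi$ on the frame of $x$.
\end{definition}

\begin{lemma}\label{lem:walks}
For all $\eps>0$ and $K\geq1$, there is a constant $C$ such that every $n$-vertex graph $G$ with at least $\frac25n^{4/3+\eps}$ edges and $\Delta(G)\leq K\delta(G)$ has a $Cn^{-\eps/2}$-unpredictable set of closed $8$-walks.
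\end{lemma}

This is proved in Subsection \ref{sec:walks}. The next lemma turns such a set into the auxiliary graph. Its deletion procedure comes from \cite{Jan}.

\begin{lemma}\label{lem:auxiliary}
Suppose that an $n$-vertex graph $G$ has a $\gamma$-unpredictable set of closed $8$-walks, where $0<\gamma<1/100$. Then there is a bipartite graph $\cG$ with at least one edge such that the following hold.
\begin{enumerate}
\item The left vertices of $\cG$ are quadruples $(x_1,x_2,x_5,x_6)$, and the right vertices are quadruples $(x_3,x_4,x_7,x_8)$, of distinct vertices of $G$. In particular, $|V(\cG)|\leq2n^4$.
\item If two such quadruples are adjacent, then $x_1x_2\dots x_8$ is a cycle in $G$.
\item If each quadruple is labelled by its four entries and edges receive no labels, then the resulting $4$-labelling is $32\gamma$-spread.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cC$ be the given set. For distinct $i,j\in\mathbb{Z}_8$, choose $i'\in\{i-1,i+1\}$ other than $j$. Then $x_j$ is a function of the $\{i,i'\}$-frame, so at most $\gamma|\cC|$ members of $\cC$ have $x_i=x_j$. Thus at most $28\gamma|\cC|$ members repeat a vertex.

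Call the sets $\{1,2\},\{3,4\},\{5,6\},\{7,8\}$ \emph{blocks}. For a block $I$ and an $I$-frame $f$, let $m(I,f)$ be the maximum, over $u\in V(G)$, of the number of $x\in\cC$ which have frame $f$ and satisfy $u\in\{x_i:i\in I\}$. Applying unpredictability to the best guess for each of the two positions in $I$ gives $\sum_f m(I,f)\leq2\gamma|\cC|$.

First delete from $\cC$ all walks which repeat a vertex. Then, as long as there are $I$ and $f$ for which the number of remaining walks with $I$-frame $f$ is positive but less than $m(I,f)/(16\gamma)$, delete all these walks. Each pair $(I,f)$ is used at most once, so the second stage removes at most $4\cdot2\gamma|\cC|/(16\gamma)=|\cC|/2$ walks. The set $\cC'$ which remains is therefore non-empty. For every block $I$, frame $f$ and vertex $u$, at most a proportion $16\gamma$ of the members of $\cC'$ with $I$-frame $f$ use $u$ at a position in $I$.

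For each $x\in\cC'$, take $(x_1,x_2,x_5,x_6)$ as a left vertex and $(x_3,x_4,x_7,x_8)$ as a right vertex, and join them. The first two properties are clear. Fix a left vertex and $u\in V(G)$. Grouping the neighbours of this left vertex by $(x_7,x_8)$, we see that at most a proportion $16\gamma$ of them have $u\in\{x_3,x_4\}$. The same bound holds for $u\in\{x_7,x_8\}$. Right vertices are treated in the same way, which proves the third property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bound is trivial for $\ell\leq7$, so let $\ell\geq8$ and $\eps=5/\ell<2/3$. Let $n$ be large and let $G$ be an $n$-vertex graph with at least $n^{4/3+\eps}$ edges. By Lemmas \ref{lem:regular} and \ref{lem:walks}, $G$ has a subgraph on $m$ vertices with a $Cm^{-5/(2\ell)}$-unpredictable set of closed $8$-walks. Here $C$ depends only on $\ell$, and $m$ may be assumed to be as large as we wish. Lemma \ref{lem:auxiliary} gives a graph $\cG$ on at most $N=2m^4$ vertices with an $\alpha$-spread $4$-labelling, where $\alpha=32Cm^{-5/(2\ell)}$. Since
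$$\alpha N^{1/(2\ell)}\leq 64Cm^{-1/(2\ell)},$$
Lemma \ref{lem:subdivision} gives a clean homomorphism $\psi$ from $F^{(2\ell)}$ to $\cG$.

As $F^{(2\ell)}$ is connected, $\psi$ maps $U$ into one side of $\cG$ and $W$ into the other. If $U$ goes to the left, send $(p,i)$ to the entry of $\psi(p)$ with index $i$. If $U$ goes to the right, send it to the entry with index $i+2$. This map from $V(H(F,\ell))$ to $V(G)$ is injective because $\psi$ is clean and each quadruple has distinct entries. It preserves edges by the second property in Lemma \ref{lem:auxiliary}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expanders}]
Let $\ell=\lceil5/\eps\rceil\leq6/\eps$. For each graph $F$ from Lemma \ref{lem:exist}, the graph $H=H(F,\ell)$ satisfies $h(H)\geq h_0\eps/1728$ by Lemma \ref{lem:expansion}, and $\ex(n,H)=O(n^{4/3+\eps})$ by Theorem \ref{thm:main}.
\end{proof}

\subsection{Clean subdivisions: the proof of Lemma \ref{lem:subdivision}}\label{sec:subdivision}

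We may assume that $\cG$ has no isolated vertices. Let $S$ be the matrix with $S(x,y)=(d(x)d(y))^{-1/2}$ if $xy\in E(\cG)$, and $S(x,y)=0$ otherwise. The \emph{weight} $\omega$ of a walk is the product of the entries of $S$ along its edges. By a \emph{random closed walk} we mean a closed $2k$-walk chosen with probability proportional to its weight. The total weight of such walks is $\tr S^{2k}$, and their distribution is invariant under cyclic shifts.

The next lemma is a version of Janzer's estimate for conflicting cycles \cite{JanRainbow}. Weighted versions of that estimate appear in work of Janzer and Sudakov \cite{JS} and of Kim, Lee, Liu and Tran \cite{KLLT}. We include a proof for completeness.

\begin{lemma}\label{lem:cycle}
A random closed walk fails to be clean with probability at most $\tau:=2k^2(2w\alpha N^{1/k})^{1/2}$.
\end{lemma}

\begin{proof}
Put $L_i=L(x_i)\cup L(x_ix_{i+1})$. The walk is clean exactly when the $2k$ sets $L_i$ are pairwise disjoint. By cyclic symmetry, it is enough to show that for each $1\leq j\leq k$, the total weight $\Omega$ of the closed walks with $L_0\cap L_j\neq\emptyset$ is at most $(2w\alpha N^{1/k})^{1/2}\tr S^{2k}$.

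The walk $P=(x_1,\dots,x_{k+1})$ determines $L_j$, which has at most $2w$ elements. Let $X(P)$ be the set of neighbours $x_0$ of $x_1$ for which $L_0$ meets $L_j$. Then $|X(P)|\leq2w\alpha d(x_1)$, and
$$\Omega=\sum_P\sum_{x_0\in X(P)}\omega(P)\,\frac{S^{k-1}(x_{k+1},x_0)}{(d(x_0)d(x_1))^{1/2}}.$$
By the Cauchy--Schwarz inequality, $\Omega^2\leq\Omega_1\Omega_2$, where
$$\Omega_1=\sum_P\sum_{x_0\in X(P)}\frac{\omega(P)S^k(x_1,x_{k+1})}{d(x_1)},\qquad
\Omega_2=\sum_P\sum_{x_0\in X(P)}\frac{\omega(P)S^{k-1}(x_{k+1},x_0)^2}{d(x_0)S^k(x_1,x_{k+1})}.$$
The walks $P$ with given ends have total weight $S^k(x_1,x_{k+1})$. Hence $\Omega_1\leq2w\alpha\tr S^{2k}$. Enlarging $X(P)$ to the whole neighbourhood of $x_1$, we also get
$$\Omega_2\leq\sum_{x_0,x_{k+1}}S^{k-1}(x_{k+1},x_0)^2\sum_{x_1:\,x_0x_1\in E(\cG)}\frac1{d(x_0)}=\tr S^{2k-2}.$$
Finally, $1$ is an eigenvalue of $S$, so $\tr S^{2k}\geq1$. H\"older's inequality for the eigenvalues now gives $\tr S^{2k-2}\leq N^{1/k}(\tr S^{2k})^{1-1/k}\leq N^{1/k}\tr S^{2k}$, and the bound on $\Omega$ follows.
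\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:subdivision}]
Let $\nu$ be the distribution of the pair $(x_0,x_k)$ in a random closed walk. For $(a,b)$ in the support of $\nu$, a \emph{bridge} from $a$ to $b$ is a walk of length $k$ from $a$ to $b$, chosen with probability proportional to its weight. Conditional on $(x_0,x_k)=(a,b)$, the two halves of a random closed walk, both read from $a$ to $b$, are independent bridges. The \emph{inner labels} of a bridge are the labels of its edges and of its $k-1$ inner vertices.

Let $R=w(|V(F^{(k)})|+|E(F^{(k)})|)$ and $\beta=1/(4R)$. Call a pair $(a,b)$ in the support of $\nu$ \emph{good} if two independent bridges from $a$ to $b$ form a clean closed walk with probability at least $1-\beta^2$. By Lemma \ref{lem:cycle} and Markov's inequality,
\begin{equation}\label{eq:good}
\text{a pair chosen according to $\nu$ is good with probability at least $1-\tau/\beta^2$.}
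\end{equation}

\noindent\emph{Claim.} If $(a,b)$ is good and $\Lambda$ is a set of at most $R$ labels, then there is a clean walk of length $k$ from $a$ to $b$ with no inner label in $\Lambda$.

\medskip
\noindent\emph{Proof of Claim.} Suppose that a given label is an inner label of a bridge with probability $q$. With probability $q^2$ it is an inner label of both of two independent bridges, and then they do not form a clean closed walk. So $q\leq\beta$. Also, a single bridge fails to be clean with probability at most $\beta^2$. The claim follows since $R\beta+\beta^2<1$. $\Box$

\medskip
We now choose the images of the vertices of $F$. Fix $t\colon V(F)\to\{1,\dots,k-1\}$ such that $t(u)+t(u')=k$ for every edge $uu'$. For even $k$, take $t=k/2$. For odd $k$, take the values $1$ and $k-1$ on the two parts of $F$.

Sample $(a,b)$ according to $\nu$. Given $(a,b)$, sample independent bridges $P_u$ from $a$ to $b$, one for each $u\in V(F)$. Let $z_u$ be the vertex of $P_u$ reached after $t(u)$ steps. For distinct $u$ and $u'$, following $P_u$ and then the reverse of $P_{u'}$ produces a closed walk $(x_i)$ with exactly the distribution of a random closed walk. In this walk,
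$$z_u=x_{t(u)}\qquad\text{and}\qquad z_{u'}=x_{2k-t(u')}.$$
These are different positions, so $L(z_u)$ meets $L(z_{u'})$ with probability at most $\tau$. If $uu'$ is an edge of $F$, then $2k-t(u')=t(u)+k$. By cyclic symmetry, $(z_u,z_{u'})$ then has distribution $\nu$, so (\ref{eq:good}) applies to it.

Choose $c$ so small that $\alpha N^{1/k}\leq c$ implies $|V(F)|^2(\tau+\tau/\beta^2)<1$. Then there is an outcome in which the sets $L(z_u)$ are pairwise disjoint and $(z_u,z_{u'})$ is good for every edge $uu'$ of $F$. Go through the edges of $F$ one at a time. For each edge $uu'$, use the claim to choose a clean walk of length $k$ from $z_u$ to $z_{u'}$ whose inner labels avoid the labels of all the vertices $z_v$ and of all walks chosen earlier. There are never more than $R$ labels to avoid. Together, these walks form a clean homomorphism from $F^{(k)}$.
\end{proof}

\subsection{Unpredictable walks: the proof of Lemma \ref{lem:walks}}\label{sec:walks}

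Let $G$ be as in Lemma \ref{lem:walks}, and let $A$ be its adjacency matrix. Write $\Delta=\Delta(G)$ and $\lambda=n^{\eps/2}$. Note that $\Delta\geq\frac45n^{1/3+\eps}$. We begin by choosing a scale for the codegrees.

\begin{lemma}\label{lem:scale}
There are a constant $c_0=c_0(\eps,K)>0$, a real number $s\geq1$ and a set $\cC_1$ of at least $c_0\Delta^8$ closed $8$-walks such that every $x\in\cC_1$ satisfies $d(x_i,x_{i+2})<\lambda s$ for all $i$, and $d(x_i,x_{i+2})\geq s$ for all even $i$.
\end{lemma}

\begin{proof}
The number of closed $8$-walks is $T=\tr A^8\geq\|A\|^8\geq(\Delta/K)^8$. Let $p_j$ be the proportion of them with $d(x_0,x_2)\geq\lambda^j$. Then $p_0=1$, and $p_J=0$ for $J=\lceil2/\eps\rceil$. Let $j$ be the least non-negative integer with $p_{j+1}\leq p_j^4/16$. We have $j<J$, and $p_{i+1}>p_i^4/16$ for all $i<j$. So $p_j$ is bounded below by a positive constant depending only on $\eps$.

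Let $M=A^2$, whose entries are the codegrees. Obtain the symmetric matrix $M'$ from $M$ by replacing each entry smaller than $\lambda^j$ with zero. H\"older's inequality for Schatten norms gives
$$p_jT=\tr(M'M^3)\leq\big(\tr (M')^4\big)^{1/4}\big(\tr M^4\big)^{3/4}.$$
As $\tr M^4=T$, it follows that $\tr (M')^4\geq p_j^4T$. The left-hand side counts the closed $8$-walks with $d(x_i,x_{i+2})\geq\lambda^j$ for all four even $i$. By cyclic symmetry, at most $8p_{j+1}T\leq p_j^4T/2$ closed $8$-walks have $d(x_i,x_{i+2})\geq\lambda^{j+1}$ for some $i$. So $s=\lambda^j$ has the required property.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:walks}]
Take $s$ and $\cC_1$ from Lemma \ref{lem:scale}. Call two vertices $x$ and $z$, possibly equal, \emph{partners} if $s\leq d(x,z)<\lambda s$. For $v\in V(G)$, let $\Gamma_v$ be the symmetric matrix indexed by $V(G)$ in which $\Gamma_v(x,z)=1$ if $x$ and $z$ are partners and are both adjacent to $v$, and $\Gamma_v(x,z)=0$ otherwise. Define
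$$\theta=\frac1\Delta\max_{v}\|\Gamma_v\|,$$
and note that $\theta\leq1$.

Any six consecutive elements of $\mathbb{Z}_8$ consist of three even elements, the two odd elements between them, and one more odd element at an end. Consequently, if $x_i$ and $x_{i+2}$ are partners for all even $i$, then each frame of $x$ consists of a walk $y_0y_1y_2y_3y_4$, in which $y_2$ is a partner of both $y_0$ and $y_4$, together with a neighbour of $y_4$. We use this description in both cases below.

\medskip
\noindent\emph{Case 1: $\theta^2s\leq n^{2\eps}$.} We show that $\cC_1$ works. Let $B=\sum_v\Gamma_v$. Then $B(x,z)=d(x,z)$ if $x$ and $z$ are partners, and $B(x,z)=0$ otherwise. For every real vector $f$,
$$|f^{T}Bf|\leq\sum_v\|\Gamma_v\|\sum_{x:\,xv\in E(G)}f(x)^2\leq\theta\Delta^2\sum_xf(x)^2,$$
so $\|B\|\leq\theta\Delta^2$. For any consecutive $i$ and $i'$, the number of $\{i,i'\}$-frames of members of $\cC_1$ is therefore at most
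$$\Delta\cdot\mathbf{1}^TB^2\mathbf{1}\leq n\theta^2\Delta^5.$$
Given the frame and $x_i$, there are fewer than $\lambda s$ choices for $x_{i'}$ which give a member of $\cC_1$, since $d(x_{i'-1},x_{i'+1})<\lambda s$ in every member. Hence the proportion of $\cC_1$ on which a given function of the frame equals $x_i$ is at most
$$\frac{n\theta^2\Delta^5\cdot\lambda s}{c_0\Delta^8}\leq\frac{n^{1+5\eps/2}}{c_0\Delta^3}\leq\frac{2}{c_0}n^{-\eps/2}.$$

\medskip
\noindent\emph{Case 2: $\theta^2s>n^{2\eps}$.} Choose $v$ with $\|\Gamma_v\|=\theta\Delta$. Let $\cC_2$ be the set of all closed $8$-walks $x$ in $G$ with $\Gamma_v(x_i,x_{i+2})=1$ for every even $i$. Once the even positions are filled, there are at least $s$ and fewer than $\lambda s$ choices for each odd position. So
$$|\cC_2|\geq s^4\tr\Gamma_v^4\geq(s\theta\Delta)^4.$$
Fix consecutive $i,i'$ and a function $\varphi$ of the $\{i,i'\}$-frame.

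If $i$ is odd, then $x_i$ takes at least $s$ values even when the other seven vertices are fixed. So $\varphi$ equals $x_i$ on a proportion at most $1/s\leq n^{-2\eps}$ of $\cC_2$.

Now let $i$ be even. Since $\Gamma_v$ has at most $\Delta$ non-zero rows, $\mathbf{1}^T\Gamma_v^2\mathbf{1}\leq\Delta(\theta\Delta)^2$. This bounds the number of choices for $(y_0,y_2,y_4)$, so the number of frames is at most
$$\Delta(\theta\Delta)^2\cdot(\lambda s)^2\cdot\Delta.$$
Given the frame and $x_i$, there are fewer than $\lambda s$ choices for $x_{i'}$, because $i'$ is odd. Hence $\varphi$ equals $x_i$ on a proportion at most
$$\frac{\theta^2\Delta^4(\lambda s)^3}{(s\theta\Delta)^4}=\frac{\lambda^3}{\theta^2s}\leq n^{-\eps/2}$$
of $\cC_2$. Thus $\cC_2$ is $n^{-\eps/2}$-unpredictable.
\end{proof}

\section{Concluding remarks}

Our results fall short of the question one would most like to answer here, namely whether a \emph{typical} large $3$-regular bipartite graph is a counterexample to Conjecture \ref{conj:ES}. The graph $H(F,\ell)$ is arbitrary at scales much larger than $\ell$, but at smaller scales it is made of hexagonal tubes, and the proof depends on this. Nor do we improve the known bounds for small graphs such as the cube.

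Taking $\ell=31$ in Theorem \ref{thm:main} gives one family of $3$-regular expanders whose Tur\'an numbers are all $O(n^{3/2-1/186})$. To approach the exponent $4/3$, however, we have to let the expansion tend to zero. We do not know whether this is necessary.

\begin{question}
Is there a constant $h>0$ such that, for every $\eps>0$, some $3$-regular graph $H$ satisfies $h(H)\geq h$ and $\ex(n,H)=O(n^{4/3+\eps})$?
\end{question}

Finally, for even $k$, the deletion method shows that the exponent in Theorem \ref{thm:rainbow} cannot be improved uniformly over all simple graphs $F$. For each fixed simple graph $F$ and even $k$, Janzer \cite{JanLonger} proved that $\ex(n,F^{(k)})=O(n^{1+1/k-\eta})$ for some $\eta>0$. Our argument does not give such a saving in the rainbow setting, since it does not distinguish simple graphs from multigraphs.

\begin{thebibliography}{99}

\bibitem{Bol} B.~Bollob\'as. The isoperimetric number of random regular graphs. \emph{European J. Combin.}, 9:241--244, 1988.

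\bibitem{CL} D.~Conlon and J.~Lee. On the extremal number of subdivisions. \emph{Int. Math. Res. Not.}, 2021.

\bibitem{Erd81} P.~Erd\H os. Problems and results in graph theory. In \emph{The theory and applications of graphs (Kalamazoo, MI, 1980)}, pages 331--341, 1981.

\bibitem{ES70} P.~Erd\H os and M.~Simonovits. Some extremal problems in graph theory. In \emph{Combinatorial theory and its applications, I}, pages 377--390. North-Holland, 1970.

\bibitem{GJLX} J.~Gao, O.~Janzer, H.~Liu, and Z.~Xu. Extremal number of graphs from geometric shapes. arXiv:2303.13380.

\bibitem{HJJS} Z.~Hunter, B.~Janzer, O.~Janzer, and B.~Sudakov. Small subgraphs of large minimum degree. arXiv:2610.26763.

\bibitem{JanLonger} O.~Janzer. The extremal number of longer subdivisions. \emph{Bull. Lond. Math. Soc.}, 53, 2021.

\bibitem{Jan} O.~Janzer. Disproof of a conjecture of Erd\H os and Simonovits on the Tur\'an number of graphs with minimum degree $3$. \emph{Int. Math. Res. Not.}, 2023.

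\bibitem{JanRainbow} O.~Janzer. Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles. \emph{Israel J. Math.}, 253, 2023.

\bibitem{JS} O.~Janzer and B.~Sudakov. On the Tur\'an number of the hypercube. \emph{Forum Math. Sigma}, 12, 2024.

\bibitem{JMY} T.~Jiang, A.~Methuku, and L.~Yepremyan. Rainbow Tur\'an number of clique subdivisions. \emph{European J. Combin.}, 110, 2023.

\bibitem{KMSV} P.~Keevash, D.~Mubayi, B.~Sudakov, and J.~Verstra\"ete. Rainbow Tur\'an problems. \emph{Combin. Probab. Comput.}, 16:109--126, 2007.

\bibitem{KLLT} J.~Kim, J.~Lee, H.~Liu, and T.~Tran. Rainbow cycles in properly edge-colored graphs. \emph{Combinatorica}, 44, 2024.

\bibitem{Tomon} I.~Tomon. Robust (rainbow) subdivisions and simplicial cycles. \emph{Advances in Combinatorics}, 2024.

\end{thebibliography}

\end{document}
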